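\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Normality of closures of symmetric orbits in loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The group $G(\C[[z]])$ acts by congruence on the symmetric elements of the loop group of $G$, and its orbits are indexed by dominant coweights. For $G$ simply laced we prove that an orbit has normal closure exactly when its coweight is at most $1$ on every simple root, and we find the non-normal locus of every other closure. In type $A$ this contains Trevisiol's theorem on symmetric nilpotent matrices. The proof is uniform in types $A$, $D$, $E$ and describes the coordinate rings by Demazure modules of level two.
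\end{abstract}

\section*{Introduction}

Kostant \cite{Ko} proved that the nilpotent cone of a complex reductive Lie algebra is normal. For the closures of the other nilpotent orbits, Kraft and Procesi proved normality in $\mathfrak{gl}_n$ \cite{KP1} and found that it can fail in the orthogonal and symplectic algebras \cite{KP2}.

After Kostant and Rallis \cite{KR}, the question passed to symmetric spaces. For symmetric matrices under the orthogonal group, Sekiguchi \cite{Se} and Ohta \cite{Oh} found transversal singularities $y^2+u^m=0$. Trevisiol \cite{Tr} then proved that these are the only obstruction: the orbit of a partition has normal closure if and only if consecutive parts, the last being $0$, differ by at most $1$. His proof, like those of Kraft and Procesi, uses an auxiliary quiver variety, which is particular to matrices.

Lusztig \cite{Lu} showed that the nilpotent orbit closures of $\mathfrak{gl}_n$ are open in Schubert varieties of the affine Grassmannian. In this form the theorem of \cite{KP1} holds in all types, by the normality of affine Schubert varieties \cite{Ku,Ma}. The corresponding home for symmetric matrices is the loop space of a symmetric variety. Its orbits were classified by Nadler and Gaitsgory--Nadler \cite{Na,GN}. Chen and Yi \cite{CY} studied their closures in connection with relative Langlands duality. They proved purity and parity for the intersection cohomology, and constructed transversal slices which are Lagrangian in slices of the affine Grassmannian.

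This paper gives the symmetric counterpart of the normality of affine Schubert varieties. Let $G$ be a simply connected semisimple complex group with simple roots $\alpha_i$, let $g\mapsto g^\top$ be its transposition, and let $\OO=\C[[z]]$. For a dominant coweight $\lambda$ of the adjoint group put
\[
 C_\lambda=\{g\,z^{-\lambda}g^\top : g\in G(\OO)\},\qquad \lambda_i=\la\alpha_i,\lambda\ra .
\]

\begin{theorem}\label{thm:main}
Let $G$ be simply laced. Then $\overline{C_\lambda}$ is normal if and only if
\begin{equation}\label{eq:step}
 \lambda_i\le 1\quad\text{for every } i.
\end{equation}
In that case every regular function on $C_\lambda$ extends to $\overline{C_\lambda}$.
\end{theorem}

Thus the condition of \cite{Tr} says that $\lambda$ is a $2$-restricted weight of the dual group, and a simply laced group of rank $r$ has exactly $2^r$ normal orbit closures. We also decide normality at each point, and so for each slice of \cite{CY}.

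\begin{theorem}\label{thm:locus}
Let $G$ be simply laced and let $\mu=\lambda-\sum m_i\alpha_i^\vee$ be dominant, with integers $m_i\ge0$. Then $\overline{C_\lambda}$ is normal at $z^{-\mu}$ if and only if $\lambda_i\le1$ whenever $m_i>0$. Hence the non-normal locus is the union of the $\overline{C_{\lambda-\alpha_i^\vee}}$ with $\lambda_i\ge2$.
\end{theorem}

To our knowledge both results are new in types $D$ and $E$. Brion's criterion for normality of orbit closures \cite{Br} does not apply to them: it requires certain maps to be birational, and here some of these maps have degree two.

We replace the quiver variety by a comparison of two rings, the functions on the closure and the functions on the orbit. Both are filtered by weights, as in Popov's contraction of a group action \cite{Po}. The Peter--Weyl theorem for current groups \cite{CI,FKM} produces many functions on the closure. Restriction to the curves $y^2+u^{\lambda_i}=0$ limits the functions on the orbit. Under \eqref{eq:step} the two bounds meet, because Demazure modules of level two are defined by relations attached to simple roots. The modules which occur are the global Demazure modules of \cite{DF,DFF}. We obtain in this way a description of the coordinate ring for every $\lambda$ (Theorem \ref{thm:ring}).

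For groups with two root lengths we prove a stronger necessary condition (Theorem \ref{thm:long}), which settles $Sp_{2n}$. We do not prove its sufficiency in types $B_n$ ($n\ge3$), $F_4$ and $G_2$, where finitely many coweights remain undecided for each group. Non-split symmetric varieties are not treated.

The paper is organised as follows. Section \ref{sec:orb} introduces the two rings and Section \ref{sec:lead} their leading terms. Section \ref{sec:mod} studies the modules $E_\nu$, and Section \ref{sec:fun} constructs functions on the closure. Sections \ref{sec:step} and \ref{sec:bound} contain the rank one computation and the resulting bound. Theorems \ref{thm:main} and \ref{thm:locus} are proved in Section \ref{sec:nor}, and Section \ref{sec:long} deals with two root lengths.

\section{Symmetric loop orbits}\label{sec:orb}

This section fixes the notation. The group $G$ is assumed simply laced only where we say so.

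Let $T$ be a maximal torus of $G$, with Lie algebra $\h$. Let $e_i,f_i,h_i$ ($i\in I$) be Chevalley generators of $\g$, let $\omega_i$ be the fundamental weights, and let $\n$ be the span of the positive root spaces. For a weight $\eta$ we put $\eta_i=\la\eta,\alpha_i^\vee\ra$, and $\tau^\eta$ is its value at $\tau\in T$.

Transposition is the anti-automorphism which fixes $T$ pointwise and exchanges $e_i$ and $f_i$. For each positive root $\beta$ we choose an $\mathfrak{sl}_2$-triple with $f_\beta=e_\beta^\top$. The irreducible module $V_\nu$ carries a symmetric form with $(gv,v')=(v,g^\top v')$. We write $v_i$ for a highest weight vector of $V_{\omega_i}$ with $(v_i,v_i)=1$.

The ring $\C[G(\OO)]$ is the union of the rings $\C[G(\OO/z^N)]$, so it is a normal domain. The element $z^{-\lambda}$ lies in $T(\C((z^{1/m})))$ for some $m$. Let $\Delta_\nu$ act on the $\eta$-weight space of $V_\nu$ by $z^{\la\nu-\eta,\lambda\ra}$. Then $gz^{-\lambda}g^\top$ acts on $V_\nu$ as $z^{-\la\nu,\lambda\ra}X_\nu(g)$, where
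\[
 X_\nu(g)=g\,\Delta_\nu\,g^\top\in \operatorname{End}(V_\nu)[[z]].
\]

\begin{definition}
Let $A_\lambda\subseteq\C[G(\OO)]$ be the algebra generated by the coefficients of the matrix entries of all the $X_\nu$. Let $K_\lambda\subseteq G(\OO)$ be the stabilizer of $z^{-\lambda}$, and let $B_\lambda$ be the algebra of right $K_\lambda$-invariants in $\C[G(\OO)]$.
\end{definition}

Thus $\overline{C_\lambda}=\Spec A_\lambda$, while $B_\lambda\supseteq A_\lambda$ is the ring of regular functions on $C_\lambda$. Both are stable under left translation by $G(\OO)$. As a ring of invariants in a normal domain, $B_\lambda$ is normal. The group $K_\lambda$ contains the $2$-torsion $T[2]$ and the one-parameter subgroups generated by
\begin{equation}\label{eq:stab}
 \xi e_\beta-\xi z^{\la\beta,\lambda\ra}f_\beta\qquad(\xi\in\OO,\ \beta>0).
\end{equation}

The centre of $G$ acts freely on $\overline{C_\lambda}$ by multiplication. It preserves each orbit, since its elements are squares in $T$. The quotient is an orbit closure in the loop space of the split symmetric variety of the adjoint group. So the closure relations of \cite[Theorem 10.1]{Na}, recalled in \cite[Section 3]{CY}, take the form
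\begin{equation}\label{eq:closure}
 \overline{C_\lambda}(\C)=\bigsqcup_{\mu\le\lambda}C_\mu .
\end{equation}
Here $\mu$ is dominant, and $\mu\le\lambda$ means that $\lambda-\mu$ is a sum of simple coroots. Theorem \ref{thm:main} does not depend on \eqref{eq:closure}.

\begin{example}
Let $G=SL_n$ and let $p_1\ge\dots\ge p_n=0$ be a partition of $n$. Put $\lambda_i=p_{n-i}-p_{n-i+1}$. The matrices $X_{\omega_1}(g)$ are the symmetric matrices over $\OO$ with determinant $z^n$ and elementary divisors $z^{p_k}$. Among them are the matrices $z-Y$, with $Y$ symmetric nilpotent of Jordan type $p$.

The family $z-Y$, with $Y$ symmetric, is transversal to the congruence action of $GL_n(\OO)$. Indeed, for $S$ symmetric and $k\ge1$, the element $z^{k-1}S$ moves $z-Y$ by $2z^kS$ plus a term of lower degree. So the orbit closure studied in \cite{Tr} is a slice of $\overline{C_\lambda}$ at $\mu=0$. All the $m_i$ are positive in this case, and Theorem \ref{thm:locus} becomes the main theorem of \cite{Tr}.
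\end{example}

\section{Leading terms}\label{sec:lead}

Here we attach to each function on $C_\lambda$ a linear form on a Weyl module.

Choose a real linear form on the weight lattice whose values on the simple roots are positive and independent over $\mathbb Q$. It defines a total order on weights, compatible with addition. Only finitely many dominant weights lie below a given weight. Every $\varphi\in\C[G(\OO)]$ decomposes as
\[
 \varphi(g\tau)=\sum_\eta\tau^\eta\varphi_\eta(g)\qquad(\tau\in T).
\]
The \emph{right weights} of $\varphi$ are the $\eta$ with $\varphi_\eta\ne0$. The largest one, $\mu$, is the \emph{leading weight}, and $\varphi_\mu$ is the \emph{leading term}. Leading terms are multiplicative and commute with left translation.

For $\mu$ dominant, the global Weyl module $\WW_\mu$ is the $\g[z]$-module generated by a vector $w$ of weight $\mu$, with relations $\n[z]w=0$ and $f_i^{\mu_i+1}w=0$. It is graded by the degree in $z$. It is also a right $U(\h[z])$-module, by $(uw)\cdot h=uhw$. Duals of graded spaces always mean graded duals.

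\begin{lemma}\label{lem:lead}
The leading weight $\mu$ of a nonzero $\varphi\in B_\lambda$ is dominant. There is a unique $\ell\in\WW_\mu^*$ with $(u\varphi_\mu)(1)=\ell(uw)$ for all $u\in U(\g[z])$, acting by right derivatives. The form $\ell$ determines $\varphi_\mu$.
\end{lemma}
\begin{proof}
The elements \eqref{eq:stab} kill $\varphi$. Taking the component of right weight $\mu+\beta$, we get $(\xi e_\beta)\varphi_\mu=0$. So $\varphi_\mu$ is killed by $\n[z]$, has weight $\mu$, and lies in a finite dimensional $G$-module. Hence $\mu$ is dominant and $u\mapsto(u\varphi_\mu)(1)$ factors through $\WW_\mu$. This form vanishes in large degree, because $\varphi_\mu$ is a finite sum of eigenvectors for the rescaling of $z$. Finally, a regular function on $G(\OO)$ is determined by its derivatives at $1$.
\end{proof}

We write $\varphi_\mu(g)=\ell(gw)$ and call $\ell$ the \emph{leading form} of $\varphi$.

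We also need leading terms on the group itself. The Peter--Weyl theorem for current groups \cite{FKM}, which rests on the BGG reciprocity of \cite{CI}, states that $\C[G(\OO)]$ has a filtration with associated graded bimodule
\begin{equation}\label{eq:pw}
 \bigoplus_{\mu\ \text{dominant}}\big(\WW_\mu\otimes_{U(\h[z])}\WW_\mu\big)^* .
\end{equation}
The second factor is made a right module by transposition. We use only the resulting equality of graded $G\times G$-characters.

\begin{lemma}\label{lem:pw}
Let $W$ be a finite dimensional graded quotient of $\WW_\mu$ in which $z\h[z]\,w=0$, and let $a,b\in W^*$. There is $\Phi\in\C[G(\OO)]$ such that, for $g,g'\in G(\OO)$ and $\tau\in T$,
\[
 \Phi(g\tau g'^\top)=\tau^\mu a(gw)\,b(g'w)+\sum_{\eta<\mu}\tau^\eta\,\Phi_\eta(g,g').
\]
\end{lemma}
\begin{proof}
For any $\Phi\ne0$ write $\Phi(g\tau g'^\top)=\sum\tau^\eta\Phi_\eta(g,g')$, and let $\gamma$ be the largest weight which occurs. The right derivative of $\Phi_\eta$ by $\xi e_\beta$ in one variable equals the right derivative of $\Phi_{\eta+\beta}$ by $\xi f_\beta$ in the other. Hence $\Phi_\gamma$ is killed by $\n[z]$ in each variable. Moreover $\Phi_\gamma(gt,g')=\Phi_\gamma(g,g't)$ for $t\in T(\OO)$.

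As in Lemma \ref{lem:lead}, $\Phi_\gamma$ is therefore given by a form on $\WW_\gamma\otimes_{U(\h[z])}\WW_\gamma$. So the filtration of $\C[G(\OO)]$ by $\gamma$ has an associated graded space which embeds in \eqref{eq:pw}. The characters agree, and each $G\times G$-type has finite multiplicity in each degree. The embedding is thus bijective, and $a\otimes b$ lies in its image.
\end{proof}

\section{The module $E_\nu$}\label{sec:mod}

In this section and the next, $G$ is simply laced. We define a quotient of $\WW_{2\nu}$ by relations attached to the simple roots, and embed it in a tensor product.

For $\nu$ dominant, let $D(k,k\nu)$ be the Demazure module of level $k$ and highest weight $k\nu$. It is a finite dimensional graded $\g[z]$-module, generated by an extremal vector $w$ of an integrable representation of the affine Lie algebra. We use three known facts.
\begin{itemize}
\item[(D1)] $D(k,k\nu)$ is the quotient of $\WW_{k\nu}$ by the relations $z\h[z]\,w=0$ and $(z^{\la\nu,\beta^\vee\ra}f_\beta)w=0$ for all $\beta>0$ \cite[Theorem 2]{CV}.
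\item[(D2)] $\dim D(k,k\nu)=\prod_i\big(\dim D(k,k\omega_i)\big)^{\nu_i}$ \cite[Theorem 1]{FL}.
\item[(D3)] Put $W_i=D(1,\omega_i)$ and $D_i=D(2,2\omega_i)$. Then $D_i$ is the submodule of $W_i\otimes W_i$ generated by $w\otimes w$. This holds because the tensor square of an extremal vector is extremal in the Cartan component.
\end{itemize}
Since $G$ is simply laced, $z^{\la\nu,\beta^\vee\ra}f_\beta$ is an iterated commutator of the elements $z^{\nu_i}f_i$. So in (D1) the simple roots suffice.

Take variables $\zeta_{i,s}$ with $i\in I$ and $1\le s\le\nu_i$. Define an algebra map
\[
 \pi:U(\h[z])\to\C[\zeta],\qquad \pi(z^kh_i)=2\sum_s\zeta_{i,s}^k .
\]
Its image $\Lambda_\nu$ consists of the polynomials which are symmetric in each group $\zeta_{i,1},\dots,\zeta_{i,\nu_i}$. Choose homogeneous $\varepsilon_{i,k}\in U(\h[z])$ mapping to the elementary symmetric polynomials of these groups, with $\varepsilon_{i,0}=1$.

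\begin{definition}
Let $N_\nu\subseteq\WW_{2\nu}$ be the submodule generated by the vectors
\begin{equation}\label{eq:rel}
 hw\quad(h\in\ker\pi),\qquad
 \sum_{k=0}^{\nu_i}(-1)^k(z^{\nu_i-k}f_i)\,\varepsilon_{i,k}\,hw\quad(i\in I,\ h\in U(\h[z])).
\end{equation}
We put $E_\nu=\WW_{2\nu}/N_\nu$. It is a graded $(\g[z],\Lambda_\nu)$-bimodule.
\end{definition}

When a module such as $D_i$ is used as a building block, we call its current variable $t$. Let $D_i[\zeta]=D_i\otimes\C[\zeta]$ be the $\g[z]$-module on which $\xi(z)x$ acts as $\xi(\zeta+t)x$. Put
\[
 F_\nu=\bigotimes_{i,s}D_i[\zeta_{i,s}],
\]
and let $\mathbf w\in F_\nu$ be the tensor product of the generators. The next statement is a form of the freeness of global Demazure modules \cite{DF,DFF}. We prove it for the presentation \eqref{eq:rel}.

\begin{proposition}\label{prop:emb}
The assignment $w\mapsto\mathbf w$ defines an injective map $E_\nu\to F_\nu$. The module $E_\nu$ is free over $\Lambda_\nu$, and its fibre at the origin is $D(2,2\nu)$.
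\end{proposition}
\begin{proof}
By (D1) for the $D_i$, we have $h\mathbf w=\pi(h)\mathbf w$ and
\[
 (\xi f_i)\mathbf w=\sum_s\xi(\zeta_{i,s})f_i^{(i,s)}\mathbf w,
\]
where the superscript indicates the factor in which $f_i$ acts. Hence the vectors \eqref{eq:rel} map to zero, and we get a $\Lambda_\nu$-linear map $E_\nu\to F_\nu$.

Put $d=\prod_i(\dim D_i)^{\nu_i}$. In the fibre of $E_\nu$ at the origin we have $z\h[z]\,w=0$ and $(z^{\nu_i}f_i)w=0$. By (D1) this fibre is a quotient of $D(2,2\nu)$, which has dimension $d$ by (D2). By the graded Nakayama lemma there is a surjection $\Lambda_\nu^d\to E_\nu$.

Now specialize the $\zeta_{i,s}$ to distinct numbers. By the Chinese remainder theorem, $\g[z]$ acts independently on the factors of the specialized tensor product. So $\mathbf w$ generates this $d$-dimensional space. It follows that the image of $E_\nu$ in $F_\nu$ has rank at least $d$ over the domain $\Lambda_\nu$. The composite $\Lambda_\nu^d\to E_\nu\to F_\nu$ is therefore injective, and all the claims follow.
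\end{proof}

\section{Functions on the closure}\label{sec:fun}

We now show that $A_\lambda$ is large. The idea is to read a function on $G(\OO)$ as a differential polynomial and to evaluate it on a loop.

\begin{proposition}\label{prop:lower}
Let $\lambda$ be any dominant coweight and $\nu$ a dominant weight. Every nonzero $\ell\in E_\nu^*\subseteq\WW_{2\nu}^*$ is the leading form of an element of $A_\lambda$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:emb}, $\ell$ extends to $F_\nu$. So it is a sum of products of forms on the factors $D_i[\zeta_{i,s}]$. Since leading terms multiply, it suffices to treat one factor. By (D3), we must find, for $a,b\in W_i^*$ and $k\ge0$, an element of $A_\lambda$ with right weights $\le2\omega_i$ whose component of weight $2\omega_i$ is the coefficient of $z^k$ in
\begin{equation}\label{eq:field}
 a\big(g(z+t)w\big)\,b\big(g(z+t)w\big).
\end{equation}

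Take $\Phi$ from Lemma \ref{lem:pw} for $W=W_i$, and view it as a function on $G(\C[[t]])$. The element $x(z)=gz^{-\lambda}g^\top$ is a point of $G$ with values in the ring $\mathcal R=A_\lambda((z^{1/m}))$. Its Taylor expansion $x(z+t)$ is a point of $G(\mathcal R[[t]])$. Hence $\Phi(x(z+t))\in\mathcal R$, and all its coefficients lie in $A_\lambda$.

Replacing $g$ by $g\tau$ replaces $x(z+t)$ by
\[
 \big(g(z+t)(z+t)^{-\lambda}\big)\,\tau^2\,g(z+t)^\top .
\]
The identity of Lemma \ref{lem:pw} holds for points with values in any $\C$-algebra. So the coefficients of $\Phi(x(z+t))$ have right weights $\le2\omega_i$. Since $t\h[t]$ kills $w\in W_i$, we have $(z+t)^{-\lambda}w=z^{-\la\omega_i,\lambda\ra}w$. The component of weight $2\omega_i$ is therefore $z^{-\la\omega_i,\lambda\ra}$ times \eqref{eq:field}. The coefficient of $z^{k-\la\omega_i,\lambda\ra}$ in $\Phi(x(z+t))$ is the required function.
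\end{proof}

\begin{remark}
If $\omega_i$ is minuscule, then $W_i=V_{\omega_i}$ and $\Phi$ can be taken to be a matrix entry. This always happens in type $A$. In types $D$ and $E$ the module $W_i$ is usually reducible under $G$, and $\Phi$ involves derivatives of the loop.
\end{remark}

\section{The $1$-step condition}\label{sec:step}

Following the terminology of \cite{Tr}, we call \eqref{eq:step} the \emph{$1$-step condition}. This section isolates the one place where it is used. The group $G$ is arbitrary.

Fix $i\in I$. Let $L\subseteq G$ be generated by $T$ and the root subgroups of $\pm\alpha_i$. It acts on the plane with orthonormal basis $v_i,f_iv_i$. For $g\in L(\OO)$, let
\[
 M(g)=g\,\diag(1,z^{\lambda_i})\,g^\top
\]
be the restriction of $X_{\omega_i}(g)$ to this plane, and put $q_j=\omega_j(g)^2$ for $j\ne i$. Then
\[
 \det M(g)=p:=z^{\lambda_i}\prod_{j\ne i}q_j^{-\la\alpha_i,\alpha_j^\vee\ra}.
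\]
On an irreducible $L$-submodule of $V_\nu$ with highest weight $\eta$, we have
\begin{equation}\label{eq:levi}
 X_\nu(g)=z^{\la\nu-\eta,\lambda\ra}\Big(\prod_{j\ne i}q_j^{\eta_j}\Big)\Sym^{\eta_i}M(g).
\end{equation}
In particular $M(g)$ and the $q_j$ determine the coset $gK_\lambda$.

Suppose $g=\exp(\xi f_i)\,a$ with $\xi\in\OO$ and $a\in T(\OO)$. The first row of $M(g)$ is $(q_i,r)$, where $q_i=\omega_i(a)^2$ and $r=\xi q_i$. Given units $q_j$ ($j\ne i$), every symmetric matrix with determinant $p$ and invertible upper left entry arises in this way.

Write $q_{j,k}$ and $r_k$ for the coefficients of $z^k$. If $\varphi\in B_\lambda$, then $\varphi$ is right $T[2]$-invariant. So $\varphi(\exp(\xi f_i)a)$ is a polynomial in the $r_k$, $q_{j,k}$ and $q_{j,0}^{-1}$ ($j\in I$). We denote it by $\varphi^{(i)}$.

We test $\varphi^{(i)}$ on curves which cross the divisor $q_{i,0}=0$. Choose polynomials $q_j$ ($j\neq i$) and $\sigma$ with nonzero constant terms, and any polynomial $\kappa$. Then $p$ is a polynomial in $z$. On the plane curve
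\[
 \Gamma=\{(u,y): y^2+p(u)=0\}
\]
consider the symmetric matrices
\begin{equation}\label{eq:curve}
 M_{u,y}=\begin{pmatrix}q_i&r\\ r&(p+r^2)/q_i\end{pmatrix},\qquad
 q_i=(z-u)\sigma,\quad r=y+(z-u)\kappa .
\end{equation}
The polynomial $p+r^2$ vanishes at $z=u$. So the entries of $M_{u,y}$ lie in $\OO$, and their coefficients are regular on $\Gamma$. For $u\ne0$ the series $q_i$ is a unit, and we can write uniquely
\[
 \varphi^{(i)}|_\Gamma=P_0(u)+yP_1(u),\qquad P_0,P_1\in\C[u,u^{-1}].
\]

\begin{lemma}\label{lem:curve}
Suppose that $\varphi\in A_\lambda$, or that $\varphi\in B_\lambda$ and $\lambda_i\le1$. Then $P_0$ and $P_1$ have no pole at $u=0$.
\end{lemma}
\begin{proof}
If $\varphi\in A_\lambda$, then \eqref{eq:levi} shows that $\varphi^{(i)}|_\Gamma$ is regular on $\Gamma$. This gives the first case.

Let $\lambda_i\le1$, and fix a point of $\Gamma$ with $u=0$. There $\det M_{u,y}=p$ vanishes at $z=0$ to order at most $1$, so $M_{u,y}$ is nonzero modulo $z$. Hence there is $\gamma\in SL_2(\C)\subseteq L$ such that the upper left entry of $\gamma M_{u,y}\gamma^\top$ is a unit at this point, and so at all nearby points.

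It follows that $M_{u,y}=M(g')$ with $g'=\gamma^{-1}\exp(\xi'f_i)a'$. Here the $q_j$ ($j\ne i$) are the chosen ones, and the coefficients of $\xi'$ and $a'$ vary continuously near the point. For $u\ne0$ we have $\varphi^{(i)}|_\Gamma=\varphi(g')$, by \eqref{eq:levi}. So $P_0+yP_1$ is bounded as $u\to0$.

This holds for both signs of $y$, so $P_0$ and $yP_1$ are bounded. Since $|y|$ has the order of $|u|^{\lambda_i/2}$ and $\lambda_i/2<1$, neither $P_0$ nor $P_1$ has a pole.
\end{proof}

\section{Bounds on the leading terms}\label{sec:bound}

We turn Lemma \ref{lem:curve} into the relations \eqref{eq:rel}. Throughout this section $G$ is simply laced. The letter $A$ denotes either $A_\lambda$, with $\lambda$ arbitrary, or $B_\lambda$, with $\lambda$ satisfying the $1$-step condition. Let $A_{\le\mu}$ and $A_{<\mu}$ be the subspaces of functions whose right weights are $\le\mu$ and $<\mu$ respectively. They are stable under left translations and left derivatives.

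\begin{proposition}\label{prop:upper}
The leading weight of a nonzero element of $A$ has the form $2\nu$, with $\nu$ dominant. Its leading form vanishes on $N_\nu$.
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{lem:poly}
Let $\varphi\in A_{\le\mu}$ and $i\in I$.
\begin{enumerate}
\item The function $a\mapsto\varphi_\mu(a)$ on $T(\OO)$ is a polynomial in the $q_{j,k}$.
\item The part of $\varphi_\mu(\exp(\xi f_i)a)$ which is linear in $\xi$ equals $\sum_kc_kr_k$, where the $c_k$ are polynomials in the $q_{j,l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\varphi$ has a left weight $\gamma$, that is, $\varphi(\tau g)=\tau^\gamma\varphi(g)$. We have
\[
 \exp(\xi f_i)\,a\tau=\tau\exp(\tau^{\alpha_i}\xi f_i)\,a .
\]
So the part of $\varphi^{(i)}$ of degree $n$ in $\xi$ is the restriction of $\varphi_{\gamma+n\alpha_i}$. Only $\gamma=\mu$ contributes to the first claim, and only $\gamma=\mu-\alpha_i$ to the second. Since no right weight exceeds $\mu$, in both cases
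\[
 \varphi^{(i)}=c+\sum_kc_kr_k,\qquad c,\ c_k\in\C[q_{j,l},\,q_{j,0}^{-1}],
\]
with finitely many terms. If $\gamma=\mu$, all the $c_k$ vanish.

On the curve \eqref{eq:curve} we have $P_1=c_0$. For $\kappa=0$ we have $P_0=c$, and for $\kappa=z^k$ we have $P_0=c+c_{k+1}-uc_k$. By Lemma \ref{lem:curve} and induction on $k$, none of $c,c_0,c_1,\dots$ has a pole at $u=0$. As $\sigma$ and the $q_j$ vary, the points with $u=0$ fill a dense subset of the divisor $q_{i,0}=0$. Hence $c$ and the $c_k$ have no pole along this divisor.

If $\gamma=\mu$, we apply this to every $i$ and obtain the first claim.

Let $\gamma=\mu-\alpha_i$. The left derivative of $\varphi$ by $z^kf_i$ lies in $A_{\le\mu}$ and has left weight $\mu$. Its restriction to $T(\OO)$ is $\sum_{l\ge k}c_l\,q_{i,l-k}$, which is a polynomial by the first claim. By descending induction on $k$, the only possible pole of $c_k$ is along $q_{i,0}=0$. We have already excluded it.
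\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The leading weight is dominant by Lemma \ref{lem:lead}. It is divisible by $2$ because $T[2]\subseteq K_\lambda$. Call it $2\nu$. The forms $\ell$ coming from $A_{\le2\nu}$ make up a $\g[z]$-stable space. So it suffices to show that each of them kills the vectors \eqref{eq:rel}.

The first polynomial of Lemma \ref{lem:poly} has right weight $2\nu$. So it is homogeneous of degree $\nu_j$ in the coefficients of $q_j$. The second has the same degrees, if the $r_k$ are counted together with the coefficients of $q_i$. (It vanishes when $\nu_i=0$, and then the second relation in \eqref{eq:rel} is trivial.) Therefore there are linear forms $\ell_0,\ell_i\in\C[\zeta]^*$ such that
\[
 \ell(aw)=\ell_0\Big(\prod_{j,s}q_j(\zeta_{j,s})\Big),\qquad
 \ell\big((\xi f_i)aw\big)=\ell_i\Big(\xi(\zeta_{i,1})\prod_{j,s}q_j(\zeta_{j,s})\Big).
\]
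If $a=\exp H$ with $H\in\h[z]$, the product inside these formulas is $\exp\pi(H)$. Expanding in $H$, we get for all $h\in U(\h[z])$
\[
 \ell(hw)=\ell_0(\pi(h)),\qquad \ell\big((\xi f_i)hw\big)=\ell_i\big(\xi(\zeta_{i,1})\pi(h)\big).
\]
The first formula shows that $\ell$ kills the first family in \eqref{eq:rel}. The second shows that it kills the second family, because $\sum_k(-1)^k\zeta_{i,1}^{\nu_i-k}\pi(\varepsilon_{i,k})=0$.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together describe the coordinate ring.

\begin{theorem}\label{thm:ring}
Let $G$ be simply laced and let $\lambda$ be any dominant coweight. The filtration of $A_\lambda$ by leading weights has associated graded $\g[z]$-module
\[
 \bigoplus_{\nu\ \text{dominant}}E_\nu^* .
\]
In particular this module does not depend on $\lambda$.
\end{theorem}

\section{Normality conditions}\label{sec:nor}

We can now prove Theorems \ref{thm:main} and \ref{thm:locus}. We begin with necessity, which holds for every $G$. The curve used for it is the singularity found by Sekiguchi \cite{Se}.

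\begin{theorem}[necessity in Theorem \ref{thm:main}]\label{thm:nec}
If $\lambda_i\ge2$, then $\overline{C_\lambda}$ is not normal at the point $z^{-(\lambda-\alpha_i^\vee)}$.
\end{theorem}
\begin{proof}
Let $q,r,s$ be the entries of $X_{\omega_i}$ at $(v_i,v_i)$, $(v_i,f_iv_i)$ and $(f_iv_i,f_iv_i)$. Put $a=(v_i,gv_i)$ and $b=(f_iv_i,gv_i)$. In this proof subscripts on $q,r,s,a,b$ denote coefficients of powers of $z$.

Every weight of $V_{\omega_i}$ other than $\omega_i$ differs from $\omega_i-\alpha_i$ by a sum of negative roots. So $\Delta_{\omega_i}$ is congruent modulo $z^2$ to the projection onto $v_i$. Hence $q\equiv a^2$, $r\equiv ab$ and $s\equiv b^2$ modulo $z^2$. The function $c=a_0b_1-a_1b_0$ then satisfies
\[
 q_0\,c=q_0r_1-q_1r_0,\qquad c^2=r_1^2-q_1s_1 .
\]
So $c$ belongs to the integral closure of $A_\lambda$ in its field of fractions.

Take the curve \eqref{eq:curve} with $\sigma=1$, $\kappa=0$ and $q_j=1$ for $j\ne i$. It is given by $y^2+u^{\lambda_i}=0$. By \eqref{eq:levi} it maps to $\overline{C_\lambda}$. At the origin $M_{u,y}=\diag(z,z^{\lambda_i-1})$, so the origin maps to $z^{-(\lambda-\alpha_i^\vee)}$. The function $c$ pulls back to $y/u$, which is not in the local ring of the curve at the origin. Therefore $c$ is not in the local ring of $\overline{C_\lambda}$ at the image point.
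\end{proof}

\begin{theorem}[sufficiency in Theorem \ref{thm:main}]\label{thm:suf}
If $G$ is simply laced and $\lambda$ satisfies the $1$-step condition, then $A_\lambda=B_\lambda$. In particular $\overline{C_\lambda}$ is normal.
\end{theorem}
\begin{proof}
Let $\varphi\in B_\lambda$ be nonzero. By Proposition \ref{prop:upper}, its leading weight is some $2\nu$ and its leading form lies in $E_\nu^*$. By Proposition \ref{prop:lower}, some $\psi\in A_\lambda$ has the same leading term. Then $\varphi-\psi$ is zero or has a smaller leading weight. Leading weights are dominant, so this process ends after finitely many steps.
\end{proof}

To locate the non-normal points we pass to Levi subgroups. For $J\subseteq I$, let $G_J$ be the simply connected subgroup with simple roots $\alpha_i$, $i\in J$. Let $A_\lambda^J$ be the ring attached to $G_J$ and the restriction of $\lambda$. Put $q_j=(v_j,X_{\omega_j}v_j)$ and $Q_J=\prod_{j\notin J}q_{j,0}$.

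\begin{lemma}\label{lem:levi}
For any $G$, the ring $A_\lambda[Q_J^{-1}]$ is normal if and only if $A_\lambda^J$ is normal.
\end{lemma}
\begin{proof}
Let $P^-=N^-_J\,T'\,G_J$ be the opposite parabolic subgroup. Here $N_J^-$ is its unipotent radical, and $T'$ is generated by the coroots $\alpha_j^\vee$ with $j\notin J$. The Lie algebra of $P^-(\OO)$ and the elements \eqref{eq:stab} span $\g(\OO)$. So restriction to $P^-(\OO)$ is injective on $A_\lambda$.

For $g=nal$ in this decomposition we have
\begin{equation}\label{eq:par}
 X_\nu(g)=n\,a\,X_\nu(l)\,a\,n^\top .
\end{equation}
On a $G_J$-summand of $V_\nu$ with highest weight $\eta$, the matrix $X_\nu(l)$ is $z^{\la\nu-\eta,\lambda\ra}$ times the corresponding matrix for $G_J$. Also $q_j=\omega_j(a)^2$ for $j\notin J$. Hence $A_\lambda[Q_J^{-1}]$ is contained in
\[
 S=\C[N_J^-(\OO)]\otimes\C[T'(\OO)]\otimes A_\lambda^J .
\]

Let $S'\subseteq S$ be obtained from $A_\lambda[Q_J^{-1}]$ by adjoining the constant terms of the $\omega_j(a)$, $j\notin J$. These are square roots of the units $q_{j,0}$. We claim that $S'=S$.

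First, $S'$ contains $\C[T'(\OO)]$. Next, $X_{\omega_j}v_j=q_j\,nv_j$ for $j\notin J$. The map $n\mapsto(nv_j)_{j\notin J}$ is a closed embedding, since it is an injective orbit map of a unipotent group. So $S'$ contains $\C[N_J^-(\OO)]$. Finally \eqref{eq:par} shows that $S'$ contains $A_\lambda^J$.

The squarefree monomials in the adjoined square roots have distinct characters under right translation by $T'[2]$, which fixes $A_\lambda$. So they form a basis of $S$ over $A_\lambda[Q_J^{-1}]$, and the extension is finite \'etale. Since $S$ is a localized polynomial ring over $A_\lambda^J$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locus}]
Put $J=\{i:m_i>0\}$. At the point $z^{-\mu}$ we have $q_j=z^{m_j}$, so $Q_J\ne0$ there. If $\lambda_i\le1$ for all $i\in J$, this point is normal by Theorem \ref{thm:suf} for $G_J$ and Lemma \ref{lem:levi}.

Conversely, suppose that $m_i>0$ and $\lambda_i\ge2$. Then $\lambda'=\lambda-\alpha_i^\vee$ is dominant and $\mu\le\lambda'$. Let $c$ be the function in the proof of Theorem \ref{thm:nec}. Its $G(\OO)$-translates span a finite dimensional space of fractions which are integral over $A_\lambda$.

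If $z^{-\mu}$ were a normal point, this whole space would be regular on a neighbourhood of it. By \eqref{eq:closure} that neighbourhood meets $C_{\lambda'}$. Translating, we find that $c$ is regular at $z^{-\lambda'}$, which is false. The last assertion of the theorem follows from \eqref{eq:closure}.
\end{proof}

\section{Groups with two root lengths}\label{sec:long}

For the remaining simple groups the $1$-step condition is not sufficient, because the short simple roots give a further obstruction.

\begin{theorem}\label{thm:long}
Let $G$ be simple with two root lengths. If $\overline{C_\lambda}$ is normal, then $\lambda_i\le1$ for every long simple root and $\lambda_i=0$ for every short simple root. For $G=Sp_{2n}$ the converse holds.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:nec}, all $\lambda_i$ are at most $1$. Suppose that $\lambda_j=1$ for a short simple root, and choose $j$ as close as possible to the long simple roots. By Lemma \ref{lem:levi} we may replace the diagram by the path from $j$ to the nearest long root. Then $G$ has type $C_k$ with $k\ge2$, or type $G_2$. We number the simple roots so that $j=1$.

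The module $V=V_{\omega_1}$ has an equivariant alternating product $\wedge$. It is the symplectic form in type $C_k$ and the cross product in type $G_2$. Write $gv_1=p_0+zp_1+\cdots$ and $X_{\omega_1}=X^{(0)}+zX^{(1)}+\cdots$. As symmetric tensors,
\[
 X^{(0)}=p_0\otimes p_0,\qquad
 X^{(1)}=p_0\otimes p_1+p_1\otimes p_0+\sum_b g(0)b\otimes g(0)b ,
\]
where $b$ runs over an orthonormal basis of the weight spaces on which $\Delta_{\omega_1}$ acts by $z$. Comparing weights gives $v_1\wedge b=0$ for each such $b$.

Put $c=p_0\wedge p_1$. Applying $p_0\wedge(\cdot)$ to one factor of $X^{(1)}$ gives $c\otimes p_0$. So $c\otimes X^{(0)}$ is bilinear in $X^{(0)}$ and $X^{(1)}$, and the components of $c$ are fractions of $A_\lambda$. Contracting $X^{(1)}$ with itself by $\wedge$ in both factors gives
\[
 -2\,c\otimes c+\sum_{b,b'}\big(g(0)(b\wedge b')\big)^{\otimes2}.
\]
In type $C_k$ the last sum is a constant. In type $G_2$ the vectors $b$ have weights among $\alpha_1+\alpha_2$ and $\alpha_1$, so the sum is a multiple of $X^{(0)}$. Thus the components of $c$ are integral over $A_\lambda$.

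Let $\beta$ be the long root $2\omega_1$ in type $C_k$, or $3\alpha_1+\alpha_2$ in type $G_2$. Then $\la\omega_1,\beta^\vee\ra=1$, $\la\beta,\lambda\ra\ge2$ and $v_1\wedge f_\beta v_1\ne0$. Restrict to $SL_2(\OO)$ for the root $\beta$. As in \eqref{eq:levi}, the elements of $A_\lambda$ become polynomials in the coefficients of $g\diag(1,z^{\la\beta,\lambda\ra})g^\top$.

On the other hand, $c$ becomes $v_1\wedge f_\beta v_1$ times the function $a_0b_1-a_1b_0$ of Theorem \ref{thm:nec}. The curve used in that proof shows that this function is not such a polynomial. So $A_\lambda$ is not normal, a contradiction.

For $Sp_{2n}$ the remaining coweights are zero or minuscule, so $\overline{C_\lambda}(\C)=C_\lambda$ by \eqref{eq:closure}. The point $z^{-\lambda}$ is normal by Lemma \ref{lem:levi} with $J=\emptyset$, and so are its translates. These are all the closed points, since $A_\lambda$ is countably generated over $\C$.
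\end{proof}

\begin{remark}
The condition of Theorem \ref{thm:long} says that $\lambda$ is at most $1$ on each simple root of the subsystem of long roots. In this form it also covers Theorem \ref{thm:main}, and we expect it to be sufficient in all types. Our method would require a presentation of the cyclic submodules of $F_\nu$ in types $B$, $F$ and $G$, where they are no longer given by Demazure modules.
\end{remark}

\end{document}
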